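# A SHORT PROOF OF THE CONVERGENCE OF BARYCENTERS CARRIED BY UNSTABLE BROWNIAN FLOWS

Claude

*Autonomous unpublished manuscript*

Arnaudon and Li showed that, on a Cartan–Hadamard manifold with pinched negative curvature, the barycenter of a finitely supported measure carried by an unstable Brownian flow converges to the Busemann barycenter of the limiting measure, provided that all weights are below $1/2$ and the particles escape at a common linear speed. We give a short proof based on the hyperbolic law of cosines and one estimate for a single Brownian particle. The argument extends to measures with a finite second moment. We also recover, by a direct computation, their limit theorem for two independent particles in hyperbolic space.

**1. Introduction.** Let a cloud of particles be carried by a random flow on a negatively curved manifold $M$. Each particle escapes to infinity, and if the flow is unstable the particles also escape from one another. The center of mass of the cloud may nevertheless come to rest. This was discovered by Arnaudon and Li [2], who also identified the limit. The purpose of this paper is to give an elementary proof of their theorem.

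Two notions of center are involved. Let $\rho$ be the distance on $M$, let $\partial M$ be the sphere at infinity, and let $u(z,x)$ be the unit vector at $z$ pointing to $x\in M\cup\partial M$. The *exponential barycenter* of a probability measure $\mu$ on $M$ is the solution $z\in M$ of

$$(1.1)\qquad \int_M \rho(z,x)\,u(z,x)\,d\mu(x)=0.$$

A *Busemann barycenter* of a probability measure $\nu$ on $\partial M$ is a solution $z\in M$ of

$$(1.2)\qquad \int_{\partial M}u(z,\xi)\,d\nu(\xi)=0.$$

The second notion goes back to Douady and Earle [8] and to Besson, Courtois and Gallot [4]. The two should be close when the particles are all at about the same large distance, and this is the guiding idea of [2]. There it is carried out through Jacobi field estimates, Hessian bounds for Busemann functions, continuity of the Busemann barycenter as a function of the measure, and a gradient flow joining an approximate barycenter to the true one. A further analysis of the distance between two particles is used to separate their limits. None of these steps is needed below.

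*Main results.* The main result is Theorem 4.1, which is Theorem 4.7 of [2]. Suppose that $\mu$ has finite support and weights below $1/2$, and that $F_t$ is an unstable Brownian flow whose particles have a common speed $\ell>0$. Then the exponential barycenter of $F_t(\mu)$ converges almost surely to the Busemann barycenter of $F_\infty(\mu)$. The proof has two parts.

Section 2 is deterministic. The law of cosines shows that the barycenters stay bounded. Dividing (1.1) by $t$ shows that each of their limit points solves (1.2), and the law of cosines shows that (1.2) has at most one solution. Existence and uniqueness of the Busemann barycenter, known from [2, 4, 8], come out along the way. The boundedness step is a form of the usual coercivity argument for boundary measures with small atoms (see, e.g., [11], Section 1.2). The closest deterministic result we know is due to Biswas [5], who treats minimizers of averages of $\cosh^p\rho$ for measures pushed by the geodesic flow.

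Section 3 shows that distinct particles have distinct limits. Seen from their midpoint, two distant particles lie in opposite directions, and each is unlikely ever to change its direction by much. This uses nothing about their joint law. The estimate for one particle is classical in substance. We prove it by the method of Prat [13] and Sullivan [15], and related uniform bounds on harmonic measure can be found in [1] and in [3], Section 6.3.

In Section 4 we combine the two parts and then remove the assumption of finite support. Section 5, which is not used elsewhere, gives a short proof of the other limit theorem of [2], concerning two independent particles of weight $1/2$.

*Notation.* Throughout, $M$ is a Cartan–Hadamard manifold of dimension $d\ge2$ with sectional curvatures in $[-b^2,-a^2]$, where $b\ge a>0$. Multiplying the metric and the time by $a^2$ changes neither kind of barycenter, so we take $a=1$. We fix $o\in M$, write $\bar M=M\cup\partial M$, and set $u(z,z)=0$.

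Brownian motions have generator $\frac12\Delta$ and are relative to one filtration $(\mathcal F_t)$. In particular, conditionally on $\mathcal F_t$, the process $(X_{t+s})_{s\ge0}$ is a Brownian motion started at $X_t$. A *Brownian flow* is a stochastic flow $F_t(y)$, continuous in $(t,y)$, such that each $F_\cdot(y)$ is a Brownian motion started at $y$. It is *unstable* if $\rho(F_t(y),F_t(y'))\to\infty$ almost surely whenever $y\ne y'$.

**2. Exponential barycenters of measures escaping to infinity.**

2.1. *Preliminaries.* We use the following standard facts.

1. The space $\bar M$ is compact and metrizable, and $u$ is continuous on $M\times\bar M$ off the diagonal. For each $z\in M$, the map $u(z,\cdot)$ is a homeomorphism from $\partial M$ onto the unit sphere of $T_zM$. Points $x_n\in M$ converge to $\xi\in\partial M$ if and only if $\rho(z,x_n)\to\infty$ and $u(z,x_n)\to u(z,\xi)$ (see [9]).

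2. If $\mu$ has a finite second moment, then (1.1) has a unique solution, and it minimizes $z\mapsto\int\rho^2(z,x)\,d\mu(x)$ (see [12, 14]).

3. For $x,y,z\in M$, with $r=\rho(z,x)$ and $s=\rho(z,y)$, the law of cosines holds in the form (see [7], Chapter II.1)

$$(2.1)\qquad \cosh\rho(x,y)\ \ge\ \cosh r\cosh s-\langle u(z,x),u(z,y)\rangle\sinh r\sinh s .$$

The first lemma is the familiar comparison between angles and Gromov products (cf. [6]).

LEMMA 2.1. *For all $x,y,z\in M$,*

$$(2.2)\qquad \|u(z,x)-u(z,y)\|^2\le 8\,e^{\rho(x,y)-\rho(z,x)-\rho(z,y)}.$$

PROOF. This is clear if $z\in\{x,y\}$. Otherwise let $c=\langle u(z,x),u(z,y)\rangle$, so that the left-hand side equals $2(1-c)$. By (2.1),

$$e^{\rho(x,y)}\ \ge\ \frac{1-c}2\cosh(r+s)+\frac{1+c}2\cosh(r-s)\ \ge\ \frac{1-c}4\,e^{r+s}.\qquad\square$$

2.2. *Uniqueness and convergence.*

LEMMA 2.2. *A probability measure $\nu$ on $\partial M$ with no atom of mass $\ge1/2$ has at most one Busemann barycenter.*

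PROOF. Suppose that $z\neq z'$ both solve (1.2). Put $L=\rho(z,z')$ and

$$c(x)=\langle u(z,z'),u(z,x)\rangle,\qquad c'(x)=\langle u(z',z),u(z',x)\rangle .$$

For $x\in M$, let $s=\rho(z,x)$ and $s'=\rho(z',x)$. Applying (2.1) at $z$ and at $z'$ gives

$$\frac{\cosh s'}{\cosh s}\ge\cosh L-c(x)\tanh s\,\sinh L,\qquad \frac{\cosh s}{\cosh s'}\ge\cosh L-c'(x)\tanh s'\,\sinh L .$$

Both right-hand sides are positive. Multiplying and letting $x$ tend to a point of $\partial M$, we get $1\ge(\cosh L-c\sinh L)(\cosh L-c'\sinh L)$, that is,

$$c+c'\ \ge\ (1+cc')\tanh L\qquad\text{on }\partial M .$$

By (1.2), the left-hand side has $\nu$-integral zero. Since $1+cc'\ge0$, it follows that $cc'=-1$, and hence $u(z,\xi)=\pm u(z,z')$, for $\nu$-almost every $\xi$. So $\nu$ is carried by two points, and one of them has mass at least $1/2$, a contradiction. $\square$

PROPOSITION 2.3. *Let $\mu$ be a probability measure on $M$ and let $f_t:M\to M$, $t>0$, be Borel maps such that each $f_t(\mu)$ has a finite second moment. Assume that, as $t\to\infty$:*

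(i) *$f_t(y)\to f_\infty(y)\in\partial M$ for $\mu$-almost every $y$, and $\nu=f_\infty(\mu)$ has no atom of mass $\ge1/2$;*

(ii) *$\rho(o,f_t(\cdot))/t\to\ell$ in $L^1(\mu)$, for some constant $\ell>0$.*

*Then $\nu$ has a unique Busemann barycenter $G(\nu)$, and the exponential barycenter $z_t$ of $f_t(\mu)$ converges to $G(\nu)$.*

PROOF. Let $t\to\infty$ along a sequence on which $z_t$ converges to some $z\in\bar M$. By compactness of $\bar M$ and Lemma 2.2, it suffices to show that $z$ lies in $M$ and solves (1.2). Write $r_t(y)=\rho(o,f_t(y))$ and $s_t(y)=\rho(z_t,f_t(y))$.

Suppose that $z\in\partial M$, so that $\rho(o,z_t)\to\infty$. Set

$$h_t=\frac{s_t-r_t}{\rho(o,z_t)}\in[-1,1].$$

The minimizing property of $z_t$ gives $0\ge\int(s_t^2-r_t^2)\,d\mu\ge2\int r_t(s_t-r_t)\,d\mu$. Thus $\int (r_t/t)\,h_t\,d\mu\le0$, and (ii) yields

$$\limsup\int h_t\,d\mu\le0 .$$

On the other hand, if $f_\infty(y)\ne z$, then $\|u(o,z_t)-u(o,f_t(y))\|$ has a positive limit. By (2.2), $s_t(y)-r_t(y)-\rho(o,z_t)$ is then bounded below, so $h_t(y)\to1$. Since $h_t\ge-1$ everywhere, Fatou's lemma gives

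$$\liminf\int h_t\,d\mu\ \ge\ 1-2\nu(\{z\})\ >\ 0 .$$

This contradiction shows that $z\in M$.

Now $|s_t-r_t|\le\rho(o,z_t)$ is bounded, so $s_t/t\to\ell$ in $L^1(\mu)$. By (1.1), the continuity of $u$ and bounded convergence in a local frame near $z$,

$$0=\int\frac{s_t(y)}t\,u(z_t,f_t(y))\,d\mu(y)\ \longrightarrow\ \ell\int_{\partial M}u(z,\xi)\,d\nu(\xi).\qquad\square$$

**3. The limit points of two Brownian particles.** We use the Laplacian comparison theorem (see [10], Chapter 3): if $r$ is the distance to a point, then away from that point

$$(3.1)\qquad (d-1)\coth r\le\Delta r\le(d-1)\,b\coth(br).$$

LEMMA 3.1. *A Brownian motion $X$ started at $x\in M$ converges almost surely to a point $X_\infty\in\partial M$. There is a constant $C=C(d,b)\ge1$ such that, for every $m\in M\setminus\{x\}$,*

$$\mathbb E\,\|u(m,X_\infty)-u(m,x)\|\le C\,e^{-\rho(m,x)/2}.$$

PROOF. 1. Let $r=\rho(m,\cdot)$. Since $d\ge2$, the path avoids $m$, and $\Delta r\ge1$ by (3.1). Itô's formula gives $r(X_t)\ge r(x)+W_t+t/2$ for a real Brownian motion $W$. Hence $r(X_t)\to\infty$ almost surely, and

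$$(3.2)\qquad \mathbb E\,e^{-r(X_n)/2}\le e^{-r(x)/2-n/8}.$$

2. Let $\kappa=db/2$. By (3.1) and $b\ge1$, the smooth function $h=\cosh\rho(x,\cdot)$ satisfies $\Delta h\le(1+(d-1)b)h\le2\kappa h$. So $e^{-\kappa t}h(X_t)$ is a positive supermartingale started at $1$. By the maximal inequality, the variable $V=\sup_{t\ge0}(\rho(x,X_t)-\kappa t)$ satisfies $\mathbb P(V>v)\le2e^{-v}$. Therefore

$$(3.3)\qquad \mathbb E\,e^{V/2}\le3 .$$

3. By (2.2),

$$D_n:=\sup_{n\le t\le n+1}\|u(m,X_t)-u(m,X_n)\|\le3\,e^{-r(X_n)/2}\sup_{n\le t\le n+1}e^{\rho(X_n,X_t)/2}.$$

Conditioning on $\mathcal F_n$ and using (3.3) and then (3.2), we obtain $\mathbb E D_n\le9e^{\kappa/2}e^{-r(x)/2-n/8}$. Thus $\mathbb E\sum_{n\ge0}D_n\le Ce^{-r(x)/2}$. In particular, $u(m,X_t)$ converges almost surely to a limit within distance $\sum_nD_n$ of $u(m,x)$. Since $r(X_t)\to\infty$, both assertions follow. $\square$

PROPOSITION 3.2. *Let $X$ and $Y$ be two Brownian motions relative to $(\mathcal F_t)$, not necessarily independent. Then, for every $t\ge0$,*

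$$\mathbb P(X_\infty=Y_\infty\mid\mathcal F_t)\le C\,e^{-\rho(X_t,Y_t)/4}.$$

*In particular, if $\rho(X_t,Y_t)\to\infty$ in probability, then $X_\infty\neq Y_\infty$ almost surely.*

PROOF. As $C\ge1$, we may work on the event $\{X_t\ne Y_t\}$. Let $m$ be the midpoint of $X_t$ and $Y_t$, which is $\mathcal F_t$-measurable. The unit vectors $u(m,X_t)$ and $u(m,Y_t)$ are opposite, so

$$2\cdot\mathbf 1_{\{X_\infty=Y_\infty\}}\le\|u(m,X_\infty)-u(m,X_t)\|+\|u(m,Y_\infty)-u(m,Y_t)\| .$$

Each term on the right involves the future of only one particle. By Lemma 3.1, its conditional expectation given $\mathcal F_t$ is at most $Ce^{-\rho(X_t,Y_t)/4}$. This proves the inequality. For the last assertion, take expectations and let $t\to\infty$. $\square$

REMARK 3.3. In [2] the separation of the limits is deduced from Proposition 4.6 of that paper. It asserts that two continuous paths converging to $\partial M$ have distinct limits if they have a common positive speed and their distance grows linearly. This needs a further hypothesis. In polar coordinates on the hyperbolic plane, the paths $x_t=(t,0)$ and $y_t=(t,e^{-t/2})$ have speed $1$ and the same limit, whereas

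$$\sinh\big(\tfrac12\rho(x_t,y_t)\big)=\sinh t\,\sin\big(\tfrac12e^{-t/2}\big)$$

gives $\rho(x_t,y_t)\sim t$. Proposition 3.2 supplies the conclusion for Brownian particles, so the theorem of [2] is unaffected.

**4. Barycenters of measures carried by an unstable flow.** For a Brownian flow $F_t$ and $y\in M$, let $F_\infty(y)\in\partial M$ be the almost sure limit given by Lemma 3.1. For a probability measure $\mu$ on $M$, put $\mu_\infty=F_\infty(\mu)$ and let $Z_t$ be the exponential barycenter of $F_t(\mu)$.

THEOREM 4.1 ([2], Theorem 4.7). *Let $\mu$ be a probability measure on $M$ with finite support, all of whose weights are smaller than $1/2$. Let $F_t$ be an unstable Brownian flow such that, for some $\ell>0$ and every $y\in\operatorname{supp}\mu$,*

$$(4.1)\qquad \lim_{t\to\infty}\frac1t\,\rho(o,F_t(y))=\ell\qquad\text{almost surely}.$$

*Then, almost surely, $\mu_\infty$ has a unique Busemann barycenter $G(\mu_\infty)$ and $\lim_{t\to\infty}Z_t=G(\mu_\infty)$.*

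PROOF. By Proposition 3.2, the points $F_\infty(y)$, $y\in\operatorname{supp}\mu$, are almost surely distinct, so $\mu_\infty$ has the same weights as $\mu$. Since the support is finite, (4.1) gives convergence in $L^1(\mu)$ almost surely. Hence Proposition 2.3 applies to $f_t=F_t(\cdot,\omega)$ for almost every $\omega$. $\square$

Remark 4.8 of [2] extends the theorem to compactly supported discrete measures on hyperbolic space, under bounds on the derivatives of the covariance of the flow. These restrictions can be removed.

COROLLARY 4.2. *Theorem 4.1 holds for every probability measure $\mu$ on $M$ with a finite second moment and no atom of mass $\ge1/2$.*

PROOF. Let $V(y)=\sup_{t\ge0}(\rho(y,F_t(y))-\kappa t)$. By (3.3), Lemma 3.1, Proposition 3.2, (4.1) and Fubini's theorem, almost every $\omega$ has the following properties:

(a) $V\in L^2(\mu)$;

(b) for $\mu$-almost every $y$, $F_t(y)\to F_\infty(y)$ and $\rho(o,F_t(y))/t\to\ell$;

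(c) $F_\infty(y)\ne F_\infty(y')$ for $\mu\otimes\mu$-almost every pair with $y\neq y'$.

Fix such an $\omega$. The bound $\rho(o,F_t(y))\le\rho(o,y)+V(y)+\kappa t$ shows that $F_t(\mu)$ has a finite second moment. By dominated convergence it also gives hypothesis (ii) of Proposition 2.3. Finally, if $\xi\in\partial M$ and $A=F_\infty^{-1}(\{\xi\})$, then (c) gives

$$\mu(A)^2=\sum_{y\in A}\mu(\{y\})^2\le\mu(A)\max_{y\in M}\mu(\{y\}).$$

Hence $\mu_\infty(\{\xi\})=\mu(A)<1/2$, and Proposition 2.3 applies. $\square$

**5. The midpoint of two independent Brownian particles in $\mathbb H$.** For two particles of weight $1/2$, every point of the limiting geodesic solves (1.2), and the barycenter keeps moving. Let $X$ and $Y$ be independent Brownian motions in the hyperbolic space $\mathbb H=\mathbb H^d$, and let $Z_t$ be the midpoint of $X_t$ and $Y_t$. Denote by $P_{x,y}$ the law of $Z$ on $C([0,\infty),\mathbb H)$ when $(X_0,Y_0)=(x,y)$. The limits $X_\infty$ and $Y_\infty$ are independent and, by rotational symmetry, their laws have no atoms. So they are almost surely the ends of a geodesic $(XY)_\infty$.

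THEOREM 5.1 ([2], Theorem 3.1). *Let $T_n$ be finite stopping times increasing to infinity such that $Z_{T_n}$ converges almost surely to a random point $w\in(XY)_\infty$. Then, almost surely, $P_{X_{T_n},Y_{T_n}}$ converges weakly to the law of a Brownian motion of variance $1/2$ on $(XY)_\infty$ started at $w$.*

PROOF. Use the hyperboloid model

$$\mathbb H=\{x=(x^+,x^-,x^\perp):Q(x)=1,\ x^+>0\},\qquad Q(x)=x^+x^--|x^\perp|^2,$$

in which the midpoint of $x$ and $y$ is $(x+y)/\sqrt{Q(x+y)}$. The isometries $A_sx=(e^sx^+,e^{-s}x^-,x^\perp)$ translate along the unit speed geodesic $\gamma(s)=(e^s,e^{-s},0)$.

Fix an $\omega$ for which the stated limits hold, and put $x_n=X_{T_n}(\omega)$, $y_n=Y_{T_n}(\omega)$ and $s_n=\rho(x_n,y_n)/2\to\infty$. Choose isometries $g_n$ with $g_n\gamma(s_n)=x_n$ and $g_n\gamma(-s_n)=y_n$. Since $g_n\gamma(0)\to w$, every subsequence has a further subsequence along which $g_n$ converges to an isometry $g$. By continuity of $u$, the curve $g\gamma$ is the unit speed parametrization of $(XY)_\infty$ with $g\gamma(0)=w$, directed toward $X_\infty$. We argue along such a subsequence.

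On another probability space, let $B$ and $\tilde B$ be independent Brownian motions started at $\gamma(0)$. The midpoint process of $g_nA_{s_n}B$ and $g_nA_{-s_n}\tilde B$ has law $P_{x_n,y_n}$. Locally uniformly in $t$,

$$e^{-s_n}\big(A_{s_n}B_t+A_{-s_n}\tilde B_t\big)\ \longrightarrow\ (B_t^+,\tilde B_t^-,0).$$

So this midpoint process converges locally uniformly to $g\gamma\big(\frac12\log B^+_t-\frac12\log\tilde B^-_t\big)$.

The functions $\log x^\pm$ are Busemann functions, with gradient of norm $1$ and Laplacian $d-1$. By Itô's formula,

$$\log B_t^+=W_t+\tfrac{d-1}2\,t,\qquad \log\tilde B_t^-=\tilde W_t+\tfrac{d-1}2\,t,$$

where $W$ and $\tilde W$ are independent real Brownian motions. The limit is therefore $g\gamma\big(\frac12(W_t-\tilde W_t)\big)$. It has the required law, whichever subsequence was chosen. $\square$
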